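\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fss}{\mathrm{F}\text{-}\mathrm{ss}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
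\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\transp}{\,{}^t\!}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\setlist[enumerate]{label=\arabic*.,ref=\arabic*}

\title[Adjoint Selmer groups without patching]{Adjoint Selmer groups of polarized automorphic Galois representations without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

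\begin{abstract}
We give a short proof of Allen's theorem on the vanishing of the geometric adjoint Selmer group of a potentially automorphic polarized Galois representation.
It uses neither deformation rings nor patching.
At a single auxiliary place we write down a derivation of the Hecke algebra, and show that the ramification of the resulting Galois cohomology class is a fixed multiple of the matrix of Frobenius.
Global reciprocity then annihilates the dual Selmer group.
In place of adequacy, the argument needs only irreducibility.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

An irreducible geometric Galois representation $\rho$ should have no nontrivial geometric deformations.
To first order, this is the prediction of Bloch and Kato \cite{BK} that the Selmer group $H^1_g$ of $\ad(\rho)$ is zero.
The first cases, in dimension two, are due to Flach \cite{Flach}, Wiles \cite{Wiles}, and Kisin \cite{Kisin}.
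Allen \cite{Allen} treated polarized automorphic representations of any dimension with adequate residual image; for automorphic representations unramified above $p$, a similar result was found by Breuil--Hellmann--Schraen \cite{BHS}.
Newton--Thorne \cite{NT} and Thorne \cite{Thorne} later replaced the residual hypothesis by hypotheses on $\rho$ itself, and A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW} obtained results without a polarization.

These proofs in arbitrary dimension all use Taylor--Wiles patching.
Allen shows that $\rho$ defines smooth points of local deformation rings, and applies the Auslander--Buchsbaum formula to a patched module.
The papers \cite{NT,Thorne,AHTW} patch pseudodeformation rings along an ultrafilter.
For Hilbert modular forms, Khare and Patrikis \cite{KP} have recently avoided patching by returning to the method of \cite[Chapter~3]{Wiles}.
The purpose of this paper is to prove Allen's theorem, in every dimension, by constructing one explicit cohomology class at one auxiliary place.

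We fix the following data.
Let $p$ be a prime, and let $E\subset\Qbar_p$ be finite over $\Q_p$, with integers $\calO$ and residue field $\F$.
Let $F$ be an imaginary CM field, $F^+$ its maximal totally real subfield, and $c\in G_{F^+}$ a complex conjugation.
Let $S$ be a finite set of finite places of $F^+$ that includes the $p$-adic ones, and write $F(S)$ for the largest extension of $F$ unramified at the places not above $S$.
Consider a continuous absolutely irreducible representation
\[ \rho:\Gal(F(S)/F)\longrightarrow\GL_d(E), \]
with semisimplified reduction $\rhobar$.
Suppose that $\rho$ is polarized, in the sense that for some symmetric $P\in\GL_d(E)$ and some continuous totally odd character $\mu:G_{F^+}\to E^\times$ we have
\begin{equation}\label{eqn:pol}
\rho(c\sigma c)=\mu(\sigma)\,\rho(\sigma^{-1})^*\quad\text{for all }\sigma\in G_F,\qquad\text{where } X^*:=P\transp XP^{-1}.
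\end{equation}
Let $W=\ad(\rho)$ be the representation of $\Gal(F(S)/F^+)$ on $\M_d(E)$ in which $\sigma\in G_F$ acts by conjugation by $\rho(\sigma)$ and $c$ acts by $X\mapsto -X^*$.

\begin{mainthm}\label{thm:A}
Suppose that for some finite CM extension $L/F$ the following hold:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{A:aut} $\rho|_{G_L}\otimes\Qbar_p\cong\rho_{\Pi,\iota}$, where $\Pi$ is a regular algebraic polarizable cuspidal automorphic representation of $\GL_d(\A_L)$ and $\iota:\Qbar_p\xrightarrow{\sim}\C$;
\item\label{A:irr} $\rhobar|_{G_L}$ and $\rho|_{G_{L(\zeta_{p^\infty})}}$ are absolutely irreducible.
\end{enumerate}
Then:
\begin{enumerate}
\item\label{A:Sel} $H^1_g(F(S)/F^+,W):=\ker\big(H^1(F(S)/F^+,W)\to\prod_{v|p}H^1(F_v^+,B_{\dR}\otimes_{\Q_p}W)\big)$ is zero;
\item\label{A:H2} $H^2(F(S)/F^+,W)=0$;
\item\label{A:H1} localization gives an isomorphism
\[ H^1(F(S)/F^+,W)\xrightarrow{\ \sim\ }\prod_{v|p}H^1(F_v^+,W)/H^1_g(F_v^+,W). \]
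\end{enumerate}
\end{mainthm}

This contains \cite[Theorem~A]{Allen}, where in place of \ref{A:irr} one assumes that $p>2$, that $\zeta_p\notin L$, and that $\Gamma=\rhobar(G_{L(\zeta_p)})$ is adequate.
Indeed, adequacy requires that $\Gamma$ span $\M_d(\F)$ and that $H^1(\Gamma,\F)=0$.
As $L(\zeta_{p^\infty})/L(\zeta_p)$ is abelian and pro-$p$, the second condition gives $\rhobar(G_{L(\zeta_{p^\infty})})=\Gamma$, and the first then gives \ref{A:irr}.
For the variant \cite[Theorem~3.1.3]{Allen}, see \ref{rmk:variant}.
Our contribution is the proof and not the weaker hypothesis: the vanishing theorem of \cite{Thorne} needs no condition on $\rhobar$ at all, and we do not recover that generality.

The argument runs as follows.
After a base change, $\rho$ comes from an eigenform $f$ on a definite unitary group, with eigenvalues $\lambda$.
Since the Hecke action is semisimple, there is a $\lambda$-equivariant linear form $\ell$ with $\eta:=\ell(f)\neq0$.
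Let $w$ be a place of $F$, split over $F^+$ and prime to the level, whose norm is $1$ modulo $p^n$.
At level $\Gamma_1(w)$ and modulo $p^n$, there is a form $\tilde f$ on which a generator of the diamond operators acts by $\tilde f\mapsto\tilde f+f$.
Let $u$ be the usual Hecke operator at $w$, and $\Theta$ the trace from level $\Gamma_0(w)$ to the original level.
Then
\[ t\longmapsto \ell\big(\Theta\,u\,(t-\lambda(t))\tilde f\,\big) \]
is a derivation of the Hecke algebra, so it defines a cocycle $\kappa$ with values in $\ad(\rho)$ modulo $p^n$.
Our main observation (\ref{thm:class}) is that, for a suitable generator $\tau$ of tame inertia at $w$,
\begin{equation}\label{eqn:intro}
\kappa(\tau)=\eta\cdot\rho(\Frob_w).
\end{equation}
Pairing $\kappa$ with a dual Selmer class $\psi$, and letting $w$ and $n$ vary, we get $\tr(\psi(\sigma)\rho(\sigma))=0$ for all $\sigma\in G_{F(\zeta_{p^\infty})}$.
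An irreducible representation is determined by its trace, also to first order, so $\psi=0$.

Formula \eqref{eqn:intro} holds whatever the eigenvalues of $\rho(\Frob_w)$ are.
So we do not select an eigenvalue, compare the sizes of spaces of forms of different levels, or construct Taylor--Wiles sets; this is why adequacy disappears.
No deformation ring appears either, and hence no theorem on the dimension or smoothness of one.
We share with \cite{Allen} the standard inputs: automorphic Galois representations with local--global compatibility, base change and descent, Carayol's theorem, and duality in Galois cohomology.
Beyond these, we use the classical theory of new vectors and Jacquet modules for $\GL_d$, and Liu's theorem \cite{Liu} on limits of semistable representations.
Nothing is quoted from \cite{Allen}, and no automorphy lifting theorem is used.

The closest earlier arguments are those of \cite[Chapter~3]{Wiles}, \cite{Kisin}, and \cite{KP}, all for $\GL_2$.
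The idea that diamond operators force the existence of ramified classes, which bound a Selmer group by duality, comes from there.
Khare and Patrikis work with a full Taylor--Wiles set and a stabilized eigenform, and use multiplicity one and a comparison of congruence modules; they also obtain integral bounds, which we do not consider.
Annihilating a Selmer group with classes ramified at one prime, the ramification being given by Frobenius, is Flach's method \cite{Flach}; his classes are geometric.
First order torsion deformations with bounded Hodge--Tate weights are used in \cite{NT}, and the relation of diamond operators to the dual Selmer group is a theme of \cite{Venkatesh}.
What appears to be new is the choice of derivation above, together with formula \eqref{eqn:intro}.

\subsection*{Outline}
In \S\ref{sec:galois} we collect some facts about cocycles and local pairings.
In \S\ref{sec:aut} we state the automorphic inputs, prove two local identities, and construct $\kappa$.
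In \S\ref{sec:main} we show that the dual Selmer group vanishes and deduce Theorem~\ref{thm:A}.

\section*{Notation and conventions}

The data and hypotheses of Theorem~\ref{thm:A} are in force throughout.
We identify $\Qbar_p$ with $\C$ by $\iota$, and drop $\iota$ from the notation.
Cochains are continuous, $G_K$ is the absolute Galois group of a field $K$, and $\epsilon$ is the $p$-adic cyclotomic character.
We regard $W(1)$ as the space $W$ with its action multiplied by $\epsilon$.
The symbol $\varepsilon$ denotes a variable with $\varepsilon^2=0$.

For a non-Archimedean local field $K$, we write $I_K$ for the inertia group, $k$ for the residue field, and $q=\#k$.
Frobenius elements are geometric, and correspond to uniformizers under the Artin map $\Art_K$.
For $\tau\in I_K$, we let $\bar\tau\in k^\times$ be the reduction of the unit $\Art_K^{-1}(\tau)$.
The local Langlands correspondence is $\rec$, and $\rec^T(\pi)=\rec(\pi\otimes\abs{\det}^{(1-d)/2})$.
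The Weil--Deligne representation of a local Galois representation $\varrho$ is $\WD(\varrho)$, and $N$ is its monodromy operator.

We choose the basis so that $\rho$ takes values in $\GL_d(\calO)$.
By \ref{A:irr} and Nakayama's lemma, $\rho(G_F)$ spans $W_{\calO}:=\M_d(\calO)$.
So \eqref{eqn:pol} shows that $W_{\calO}$ is stable under $*$, hence under $G_{F^+}$.
Set $\calO_n=\calO/p^n$ and $W_n=W_{\calO}/p^n$.
The form $\tr(XY)$ is perfect and $G_{F^+}$-invariant on each of $W$, $W_{\calO}$, and $W_n$.
We use it to form cup products, and write $\langle\kappa,\psi\rangle_w$ for the local invariant of $\kappa\cup\psi$ at a place $w$ of $F$.
It lies in $E$, $\calO$, or $\calO_n$, according to the coefficients.

\section{Galois cohomology}\label{sec:galois}

\subsection{Cocycles and traces}

For a matrix valued cocycle $\kappa$ on a subgroup of $G_F$, put $t_\kappa(\sigma)=\tr(\kappa(\sigma)\rho(\sigma))$.
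The next lemma is the first order case of \cite[Th\'eor\`eme~1]{Carayol}.

\begin{lem}\label{thm:trace}
Let $A$ be $E$ or $\calO_n$, and let $H\subseteq G_F$ be a subgroup such that $\rho(H)$ spans $\M_d(A)$.
A cocycle $\kappa:H\to W_{\calO}\otimes_{\calO}A$ with $t_\kappa=0$ is a coboundary.
\end{lem}

\begin{proof}
Extend $\rho$ and $\partial(\sigma):=\kappa(\sigma)\rho(\sigma)$ linearly to $A[H]$.
Then $\partial(xy)=\partial(x)\rho(y)+\rho(x)\partial(y)$ and $\tr\partial=0$.
If $\rho(x)=0$, then $\tr(\partial(x)\rho(y))=0$ for all $y$, so $\partial(x)=0$.
Thus $\partial$ descends to an $A$-linear derivation of $\M_d(A)$.
Such a derivation is inner, which says that $\kappa$ is a coboundary.
\end{proof}

\begin{cor}\label{thm:cinv}
Let $\kappa:G_F\to W_n$ be a cocycle with $t_\kappa(\sigma)=\mu(\sigma)\,t_\kappa(c\sigma^{-1}c)$ for all $\sigma\in G_F$.
Then its class in $H^1(F,W_n)$ is fixed by $c$.
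\end{cor}

\begin{proof}
The conjugate cocycle is $\kappa'(\sigma)=-\kappa(\gamma)^*$, where $\gamma=c\sigma c$.
We have $\rho(\sigma)^*=\mu(\sigma)\rho(\gamma)^{-1}$ by \eqref{eqn:pol}, and $\kappa(\gamma^{-1})=-\rho(\gamma)^{-1}\kappa(\gamma)\rho(\gamma)$.
Hence
\[ t_{\kappa'}(\sigma)=-\mu(\sigma)\tr\big(\kappa(\gamma)\rho(\gamma)^{-1}\big)=\mu(\sigma)\,t_\kappa(\gamma^{-1})=t_\kappa(\sigma). \]
Now apply \ref{thm:trace} to $\kappa'-\kappa$.
\end{proof}

\subsection{Local pairings}

\begin{lem}\label{thm:tame}
Let $K=F_w$, where $\rho$ is unramified at $w$ and $q\equiv1\pmod{p^n}$.
Fix a surjective homomorphism $\log:k^\times\to\Z/p^n$ and a Frobenius lift $\phi\in G_K$.
Let $\kappa:G_K\to W_n$ and $\psi:G_K\to W_n(1)$ be cocycles with $\kappa(\tau)=\log(\bar\tau)X$ and $\psi(\tau)=0$ for all $\tau\in I_K$, where $X\in W_n$.
Then $\langle\kappa,\psi\rangle_w$ is a unit multiple of $\tr(X\psi(\phi))$.
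\end{lem}

\begin{proof}
The Hochschild--Serre spectral sequence gives
\[ H^2(K,\calO_n(1))\cong H^1\big(G_K/I_K,\Hom(I_K,\calO_n(1))\big)\cong\calO_n, \]
the last map being evaluation at $\phi$ and at an element $\tau$ with $\log\bar\tau=1$.
This $\calO_n$-linear isomorphism differs from the local invariant by a unit.
The spectral sequence is multiplicative, so $\kappa\cup\psi$ corresponds, up to sign, to the product of $\kappa|_{I_K}\in H^0(G_K/I_K,\Hom(I_K,W_n))$ and $\psi\in H^1(G_K/I_K,W_n(1))$.
This product evaluates to $\tr(X\psi(\phi))$.
\end{proof}

\subsubsection{}\label{sec:BK}
Let $K/\Q_p$ be finite and let $V$ be a de Rham representation of $G_K$.
The subspaces $H^1_e(K,V)$ and $H^1_g(K,V)$ of $H^1(K,V)$ consist of the classes that die after tensoring $V$ with $B_{\cris}^{\varphi=1}$ and $B_{\dR}$, respectively.
We need two results of Bloch and Kato \cite[Proposition~3.8 and Corollary~3.8.4]{BK}:
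\begin{itemize}
\item $H^1_g(K,V)$ and $H^1_e(K,V^\vee(1))$ are exact annihilators under local duality;
\item if $D_{\cris}(V)^{\varphi=1}=0$, then $H^1_e(K,V)\cong D_{\dR}(V)/\Fil^0$.
\end{itemize}

\begin{defn}
Let $K=F_w$ with $w|p$, and let $a\le b$ be integers.
A class $\kappa\in H^1(K,W_n)$ is \emph{$[a,b]$-semistable} if the module $\calO_n[\varepsilon]^d$, with $G_K$ acting by $(1+\varepsilon\kappa)\rho$, is a quotient of a stable $\Z_p$-lattice in a semistable representation with Hodge--Tate weights in $[a,b]$.
\end{defn}

This property passes to the reduction of $\kappa$ modulo $p^m$ for $m\le n$.

\begin{lem}\label{thm:limit}
If $\kappa\in H^1(K,W_{\calO})$ is $[a,b]$-semistable modulo $p^m$ for every $m$, then its image in $H^1(K,W)$ lies in $H^1_g(K,W)$.
\end{lem}

\begin{proof}
The main theorem of \cite{Liu} says the following.
If $T$ is a finite free $\Z_p$-representation of $G_K$, and each $T/p^m$ is a quotient of a stable lattice in a semistable representation with Hodge--Tate weights in one fixed interval, then $T[1/p]$ is semistable.
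So $E[\varepsilon]^d$ with the action $(1+\varepsilon\kappa)\rho$ is semistable.
The extension of $E$ by $W$ defined by $\kappa$ is a subrepresentation of $\Hom_E(E^d,E[\varepsilon]^d)$.
It is therefore de Rham, and splits over $B_{\dR}$.
\end{proof}

\section{Automorphic theory}\label{sec:aut}

\subsection{Automorphic Galois representations}

Our terminology is that of \cite[\S2.1]{BLGGT}.
For the next theorem, which combines the work of many authors, see \cite[Theorem~2.1.1]{BLGGT} and \cite{Caraiani1,Caraiani2}.

\begin{thm}\label{thm:galrep}
Let $\Pi'$ be a regular algebraic polarizable cuspidal automorphic representation of $\GL_d$ over a CM field, and let $\rho_{\Pi'}$ be its $p$-adic Galois representation.
\begin{enumerate}
\item At every finite place $w$, we have $\WD(\rho_{\Pi'}|_{G_w})^{\Fss}\cong\rec^T(\Pi'_w)$, and this Weil--Deligne representation is pure.
\item At $w|p$, the representation $\rho_{\Pi'}$ is de Rham. For each embedding, its Hodge--Tate weights are distinct and depend only on the weight of $\Pi'$.
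\end{enumerate}
In particular, $\rho_{\Pi'}$ is semistable at $w|p$ if $\Pi'_w$ has a nonzero Iwahori fixed vector.
\end{thm}

Here \emph{pure of weight $j$} means that the eigenvalues of Frobenius on the $i$th graded piece of the monodromy filtration are Weil numbers of weight $j+i$.

\begin{cor}\label{thm:pure}
Let $v$ be a finite place of $F^+$ and let $K/F_v^+$ be finite.
Then $H^0(K,W(1))=0$.
If $v|p$, then $W|_{G_K}$ is de Rham and $D_{\cris}(W(1)|_{G_K})^{\varphi=1}=0$.
\end{cor}

\begin{proof}
We may enlarge $K$ so that it contains a completion of $L$.
Purity is preserved by restriction, duals, and tensor products, so $\WD(W(1))$ is pure of weight $-2$.
The eigenvalues of Frobenius on $\ker N$ then have weight at most $-2$.
A nonzero element of either group would give the eigenvalue $1$.
\end{proof}

\subsection{Two local identities}\label{sec:local}

Let $K$ be a completion of $F$ at a finite place not above $p$.
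Fix a Frobenius lift $\phi$, and let $\varpi=\Art_K^{-1}(\phi)$.
Put $J=\GL_d(\calO_K)$; it acts on $k^d$, with standard basis $e_1,\ldots,e_d$.
Let $J_0\subseteq J$ be the stabilizer of the line $ke_1$, let $J_1$ be the stabilizer of the vector $e_1$, and let $J_{\det}$ be the kernel of $\det:J\to k^\times$.
On $J_{\det}$-invariants, write $\langle x\rangle$ for the action of $x\in k^\times=J/J_{\det}$.
For $i=0,1$, the Hecke operator attached to $z=\diag(\varpi,1,\ldots,1)$ acts on $J_i$-invariants by the same formula
\[ u=\sum_{y}\begin{pmatrix}\varpi&y\\0&1_{d-1}\end{pmatrix}, \]
where $y$ runs over representatives for $k^{d-1}$ in $\calO_K^{d-1}$.
Computations like the next one are familiar from the Taylor--Wiles method; compare \cite[\S3.1]{CHT}.

\begin{lem}\label{thm:local}
Let $\pi$ be an irreducible generic representation of $\GL_d(K)$ over $\Qbar_p$, and let $(\varrho,V)$ be a continuous representation of $G_K$ with $\WD(\varrho)^{\Fss}\cong\rec^T(\pi)$.
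For every $\tau\in I_K$:
\begin{enumerate}
\item\label{local:det} $\varrho(\tau)=\langle\bar\tau\rangle$ on $V\otimes\pi^{J_{\det}}$;
\item\label{local:u} $(\varrho(\phi)-u)(\varrho(\tau)-1)=0$ on $V\otimes\pi^{J_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If a character $\theta$ of $k^\times$ occurs in $\pi^{J_{\det}}$, then $\pi$ is the twist of an unramified representation by a character of $K^\times$ extending $\theta$.
So $\varrho(\tau)$ is the scalar $\theta(\bar\tau)$.
This proves part~\ref{local:det}.

Part~\ref{local:u} is trivial if $\pi^{J_1}=0$, or if $\pi$ is unramified, for then $\varrho(\tau)=1$.
Otherwise, the theory of new vectors \cite[\S5]{JPSS} says that $\pi$ has conductor exponent $1$ and that $\pi^{J_1}$ is a line.
(That reference uses the image of $J_1$ under a conjugate of $g\mapsto\transp g^{-1}$, so we apply it to $\pi^\vee$.)
A Frobenius semisimple parameter of conductor exponent $1$ is a sum of unramified characters and one more summand.
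That summand is a tamely ramified character, or an unramified twist of the two dimensional special representation.
As $\pi$ is generic, \cite[Theorem~9.7]{Zel} shows that it is a full normalized induction
\[ \chi_1\times\chi_2\times\cdots\times\chi_d\qquad\text{or}\qquad\mathrm{St}\times\chi_3\times\cdots\times\chi_d. \]
Here $\chi_2,\ldots,\chi_d$ are unramified.
In the first case $\chi_1$ is tamely ramified.
In the second, $\chi_1=\chi_2\abs{\cdot}$ and $\mathrm{St}$ is the Steinberg subrepresentation of $\chi_1\times\chi_2$, whose normalized Jacquet module is $\chi_1\otimes\chi_2$.

In both cases the image of $\varrho(\tau)-1$ lies in a $G_K$-stable line.
In the first it is the line on which inertia acts by $\chi_1$, and in the second it is the image of $N$.
The Weil group acts on this line by $\chi_1\abs{\cdot}^{(1-d)/2}$, so $\phi$ acts by $\alpha=q^{(d-1)/2}\chi_1(\varpi)$.
It remains to see that $u$ acts on $\pi^{J_1}$ by $\alpha$.

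Let $r(\pi)$ be the normalized Jacquet module for the upper triangular parabolic with Levi subgroup $\GL_1\times\GL_{d-1}$.
The group $J_1$ has an Iwahori factorization for this parabolic, with Levi part $C=(1+\varpi\calO_K)\times\GL_{d-1}(\calO_K)$.
By Jacquet's lemma \cite[Theorem~3.3.3]{Cas}, the projection $\pi^{J_1}\to r(\pi)^C$ is surjective.
Since $u$ has $q^{d-1}$ terms and the modulus character takes the value $q^{1-d}$ at $z$, the projection carries $u$ to $q^{(d-1)/2}z$.
By the geometric lemma \cite[Theorem~6.3.5]{Cas}, $r(\pi)$ has the subquotient $\chi_1\otimes(\chi_2\times\cdots\times\chi_d)$.
This has a nonzero $C$-fixed vector, on which $z$ acts by $\chi_1(\varpi)$.
So $\alpha$ is an eigenvalue of $u$ on the line $\pi^{J_1}$.
\end{proof}

The two subgroups in \ref{thm:local} are linked by the transfer.

\begin{lem}\label{thm:transfer}
Write $J=\bigsqcup_i g_iJ_0$.
For $g\in J$, write $gg_i=g_{i'}h_i$ with $h_i\in J_0$.
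Then $\prod_i(h_i)_{11}=\det g$ in $k^\times$.
\end{lem}

\begin{proof}
The product is the transfer of the character $h\mapsto h_{11}$ of $J_0$.
So it is a homomorphism $\GL_d(k)\to k^\times$, independent of the choice of the $g_i$.
It kills the elementary matrices, whose order is prime to $q-1$, and it suffices to treat $g=\diag(1,\ldots,1,x)$.
The vectors $v_i=g_ie_1$ represent the lines of $k^d$, and $gv_i=(h_i)_{11}v_{i'}$.
Choose them with first nonzero coordinate $1$.
Then $g$ multiplies $e_d$ by $x$ and permutes the other $v_i$.
\end{proof}

\subsection{Definite unitary groups}\label{sec:unitary}

\subsubsection{}\label{sec:assumptions}
For the rest of \S\ref{sec:aut} we make the following assumptions, to which we reduce in \S\ref{sec:dual}.
A place of $F$ or $F^+$ is called \emph{split} if it is split in $F/F^+$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{ass:csd} $L=F$, $\Pi^c\cong\Pi^\vee$, and $\mu|_{G_F}=\epsilon^{1-d}$.
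\item $[F^+:\Q]$ is even, and $F/F^+$ is unramified at every finite place.
\item The places above $p$ and the places where $\Pi$ is ramified are split.
\item $\Pi_w$ has a nonzero Iwahori fixed vector for each $w|p$.
\item $E$ contains the image of every embedding $F\to\Qbar_p$.
\end{enumerate}
There is then a unitary group $G$ in $d$ variables for $F/F^+$ that is compact at infinity and quasi-split at all finite places.
For a split place $v$, each $w|v$ gives an identification $G(F_v^+)=\GL_d(F_w)$.
Let $U_p\subset G(F^+\otimes\Q_p)$ be a product of Iwahori subgroups.
The weight of $\Pi$ determines an algebraic representation of $G(F^+\otimes\Q_p)$ over $E$, in which we fix a $U_p$-stable lattice $\calV$.
For a compact open subgroup $U=U_pU^p$ of $G(\A_{F^+}^\infty)$, set
\[ \calA(U)=\{f:G(F^+)\backslash G(\A_{F^+}^\infty)\to\calV\mid f(gh)=h_p^{-1}f(g)\text{ for all }h\in U\}. \]
This is a finite free $\calO$-module, and
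\begin{equation}\label{eqn:decomp}
\calA(U)\otimes_{\calO}\Qbar_p=\bigoplus_\pi\pi^U,
\end{equation}
where $\pi$ runs, with multiplicities, over the finite parts of the automorphic representations of $G$ of the given weight \cite[Proposition~3.3.2]{CHT}.
We call $\pi_v$ \emph{spherical} if some hyperspecial subgroup fixes a nonzero vector in it.
We use Labesse's base change and descent \cite[Corollaire~5.3 and Th\'eor\`eme~5.4]{Lab} in the following form; see \cite[Theorems~2.2 and~2.3]{Gue}.

\begin{thm}\label{thm:unitary}
\leavevmode
\begin{enumerate}
\item\label{unitary:descent} One of these representations, $\pi_0$, is spherical at all inert places and has $\pi_{0,v}\cong\Pi_w$ at all split places $w|v$.
\item\label{unitary:gal} To each $\pi$ is attached a continuous semisimple $\rho_\pi:G_F\to\GL_d(\Qbar_p)$ with $\rho_\pi^c\cong\rho_\pi^\vee\otimes\epsilon^{1-d}$.
If $v\nmid p$ and $\pi_v$ is spherical, then $\rho_\pi$ is unramified at each $w|v$; if moreover $v$ is split, then $\WD(\rho_\pi|_{G_w})^{\Fss}\cong\rec^T(\pi_v)$.
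\item\label{unitary:cusp} If $\rho_\pi$ is irreducible, then $\rho_\pi\cong\rho_{\Pi'}$ for a regular algebraic conjugate self-dual cuspidal $\Pi'$ of the same weight as $\Pi$, with $\Pi'_w\cong\pi_v$ at all split places $w|v$.
\end{enumerate}
\end{thm}

In part~\ref{unitary:cusp}, $\Pi'$ is the base change of $\pi$.
It is cuspidal because $\rho_\pi$ is by construction a direct sum indexed by its cuspidal support.
In particular, $\pi_v$ is then generic at every split place.

\subsubsection{}\label{sec:eigenform}
Fix a finite set $\Sigma$ of split places of $F^+$ containing those above $p$, those above which $\Pi$ ramifies, and at least one place not above $p$.
Fix $U=\prod_vU_v$ with $\pi_0^U\ne0$, such that $U_v$ is hyperspecial for $v\notin\Sigma$, and equal to $\GL_d(\calO_{F_w})$ if such a $v$ is split.
After shrinking $U$ at a place of $\Sigma$ not above $p$, we may assume that the finite groups $G(F^+)\cap gUg^{-1}$ are all trivial.

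Let $\calH^\Sigma$ be the tensor product over $\calO$ of the spherical Hecke algebras at the split places outside $\Sigma$.
It acts on each summand of \eqref{eqn:decomp} by a character.
The character $\lambda$ of $\pi_0$ records the characteristic polynomials of Frobenius elements under $\rho$, so it takes values in $\calO$.
The $\lambda$-eigenspace is a nonzero direct summand of the $\calH^\Sigma$-module $\calA(U)[1/p]$.
We can therefore fix $f\in\calA(U)$ and an $\calO$-linear map $\ell:\calA(U)\to\calO$ with
\[ tf=\lambda(t)f\quad\text{and}\quad\ell\circ t=\lambda(t)\ell\quad\text{for all }t\in\calH^\Sigma,\qquad\eta:=\ell(f)\neq0. \]
Fix also an interval $[a,b]$ containing all the Hodge--Tate weights of $\rho$.

\subsection{A ramified class}\label{sec:class}

The objects $\Sigma$, $\eta$, and $[a,b]$ have now been chosen, and do not depend on $n$ or $w$ in what follows.

\begin{prop}\label{thm:class}
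Let $n\ge1$, and let $w$ be a split place of $F$ over a place $v\notin\Sigma$, whose residue field $k$ has order $q\equiv1\pmod{p^n}$.
Fix a decomposition group at $w$, a Frobenius lift $\phi$ in it, and a surjective homomorphism $\log:k^\times\to\Z/p^n$.
There is a cocycle $\kappa:G_F\to W_n$ such that:
\begin{enumerate}
\item\label{class:unr} $\kappa$ is unramified at the places not above $\Sigma\cup\{v\}$;
\item\label{class:st} $\kappa$ is $[a,b]$-semistable at every place above $p$;
\item\label{class:c} the class of $\kappa$ is fixed by $c$;
\item\label{class:res} $\kappa(\tau)=\eta\log(\bar\tau)\,\rho(\phi)$ for all $\tau\in I_{F_w}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:local} with $K=F_w$, so that $U_v=J$.

\emph{The Hecke algebra.}
Let $U(w)$ be the kernel of $U\to\GL_d(k)$.
Since $U$ acts freely on $G(F^+)\backslash G(\A_{F^+}^\infty)$, the $\calO[\GL_d(k)]$-module $\calA(U(w))$ is free.
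Let $\frakm\subset\calH^{\Sigma\cup\{v\}}$ be the kernel of the reduction of $\lambda$ to $\F$.
Put
\[ M=\calA(U(w))_{\frakm},\qquad M_n=M/p^n, \]
and let $\T$ be the image of $\calH^{\Sigma\cup\{v\}}$ in $\End_{\calO}(M)$.
Then $f\in M^J\subseteq\calA(U)$, and $\T$ is a finite flat local $\calO$-algebra with an augmentation $\lambda:\T\to\calO$.
Its action commutes with $J$ and $u$.
As a direct summand of a free module, $M$ is projective over $\calO[\GL_d(k)]$.
Hence, for every subgroup $H\subseteq\GL_d(k)$,
\begin{equation}\label{eqn:proj}
H^1(H,M_n)=0\qquad\text{and}\qquad M_n^H=M^H/p^n.
\end{equation}
In particular, $u$ acts compatibly on $M_n^{J_0}\subseteq M_n^{J_1}$, and $\ell$ induces a map $M_n^J\to\calO_n$.

By \eqref{eqn:decomp}, $\T$ embeds in $\prod_\pi\Qbar_p$, where $\pi$ runs over the representations contributing to $M$.
The split places of $F$ have density one, so Chebotarev density shows that $\prod_\pi\rho_\pi$ has traces in $\T$, and, with the Brauer--Nesbitt theorem, that every $\rho_\pi$ has reduction $\rhobar$.
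Thus every $\rho_\pi$ is irreducible, and part~\ref{unitary:cusp} of \ref{thm:unitary} applies to it.
By Carayol's theorems \cite[Th\'eor\`emes~1 and~2]{Carayol}, a residually absolutely irreducible representation of this kind descends to the complete local ring containing its traces, and is determined up to conjugacy by them.
So there is a continuous representation
\[ \rho_{\T}:G_F\longrightarrow\GL_d(\T) \]
whose specialization at each $\pi$ is isomorphic to $\rho_\pi$, and which satisfies $\lambda\circ\rho_{\T}=\rho$.
By \ref{thm:galrep}, we can apply \ref{thm:local} to each $\pi_v$.
For $\tau\in I_K$, this gives two identities between $d\times d$ matrices of operators:
\begin{align}
\rho_{\T}(\tau)&=\langle\bar\tau\rangle\,1_d&&\text{on }M^{J_{\det}},\label{eqn:det}\\
u\,(\rho_{\T}(\tau)-1)&=\rho_{\T}(\phi)(\rho_{\T}(\tau)-1)&&\text{on }M^{J_1}.\label{eqn:u}
\end{align}
By \eqref{eqn:proj}, they also hold on $M_n^{J_{\det}}$ and $M_n^{J_1}$, respectively.

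\emph{The derivation.}
The map $h\mapsto\log(h_{11})f$ is a cocycle on the image of $J_0$ in $\GL_d(k)$, with values in $M_n$.
By \eqref{eqn:proj}, there is $\tilde f\in M_n$ with
\begin{equation}\label{eqn:ftilde}
h\tilde f=\tilde f+\log(h_{11})f\qquad\text{for all }h\in J_0.
\end{equation}
In particular, $\tilde f\in M_n^{J_1}$.
Write $J=\bigsqcup_ig_iJ_0$, and let $\Theta=\sum_ig_i$.
This is a $\T$-linear endomorphism of $M_n$ that maps $M_n^{J_0}$ into $M_n^J$.
By \eqref{eqn:ftilde} and \ref{thm:transfer},
\begin{equation}\label{eqn:Theta}
g\,\Theta\tilde f=\Theta\tilde f+\log(\det g)f\qquad\text{for all }g\in J.
\end{equation}
In particular, $\Theta\tilde f\in M_n^{J_{\det}}$.

For $t\in\T$, the operator $t-\lambda(t)$ kills $f$, so $(t-\lambda(t))\tilde f$ is $J_0$-invariant by \eqref{eqn:ftilde}.
We may thus define an $\calO$-linear map
\[ D:\T\longrightarrow\calO_n,\qquad D(t)=\ell\big(\Theta\,u\,(t-\lambda(t))\tilde f\,\big). \]
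From $st-\lambda(st)=s(t-\lambda(t))+\lambda(t)(s-\lambda(s))$ and $\ell\circ s=\lambda(s)\ell$, we get $D(st)=\lambda(s)D(t)+\lambda(t)D(s)$.
So $\lambda'=\lambda+\varepsilon D$ is an $\calO$-algebra homomorphism $\T\to\calO_n[\varepsilon]$.
Then $\lambda'\circ\rho_{\T}=(1+\varepsilon\kappa)\rho$, where
\[ \kappa(\sigma)=D(\rho_{\T}(\sigma))\,\rho(\sigma)^{-1} \]
is a cocycle.
Here and below, maps are applied to matrices entry by entry.

\emph{The four properties.}
Part~\ref{class:unr} holds because every $\rho_\pi$, and hence $\rho_{\T}$, is unramified at the places in question.

At a place above $p$, the module $\T^d$ is a lattice in a semistable representation with Hodge--Tate weights in $[a,b]$, by \ref{thm:galrep} and the choice of $U_p$.
The map $\T^d\oplus\T^d\to\calO_n[\varepsilon]^d$ given by $(x,y)\mapsto\lambda'(x)+\varepsilon\lambda'(y)$ is equivariant and surjective.
This proves part~\ref{class:st}.

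Part~\ref{unitary:gal} of \ref{thm:unitary} gives $\tr\rho_{\T}(\sigma)=\mu(\sigma)\tr\rho_{\T}(c\sigma^{-1}c)$.
As $t_\kappa=D\circ\tr\rho_{\T}$, part~\ref{class:c} follows from \ref{thm:cinv}.

Finally, let $\tau\in I_K$.
Since $\rho(\tau)=1$, the matrix $Y=(\rho_{\T}(\tau)-1)\tilde f$ has entries in $M_n^{J_0}$, and $\kappa(\tau)=\ell(\Theta uY)$.
By \eqref{eqn:u} we have $uY=\rho_{\T}(\phi)Y$, and by \eqref{eqn:det} and \eqref{eqn:Theta} we have
\[ \Theta Y=(\rho_{\T}(\tau)-1)\,\Theta\tilde f=\log(\bar\tau)f\cdot1_d. \]
Therefore
\[ \kappa(\tau)=\ell\big(\rho_{\T}(\phi)\,\Theta Y\big)=\rho(\phi)\,\ell(\Theta Y)=\eta\log(\bar\tau)\,\rho(\phi).\qedhere \]
\end{proof}

\section{The main theorems}\label{sec:main}

We return to the hypotheses of Theorem~\ref{thm:A}, and no longer assume \ref{sec:assumptions}.

\subsection{The dual Selmer group}\label{sec:dual}

Let $H^1_e(F^+,W(1))$ be the space of classes in $H^1(F^+,W(1))$ that are trivial at every finite place $v\nmid p$ and lie in $H^1_e(F_v^+,W(1))$ at every $v|p$.

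\begin{thm}\label{thm:dual}
$H^1_e(F^+,W(1))=0$.
\end{thm}

\begin{proof}
\emph{Reduction to \ref{sec:assumptions}.}
This step is standard, and is also the first step in \cite[\S3.1]{Allen}.
We may enlarge $E$.
Restriction to an open subgroup is injective on cohomology and preserves the local conditions.
So we may replace $F$ by a finite CM extension over which \ref{A:aut} and \ref{A:irr} hold, and in particular assume $L=F$.

The character $\mu$ is de Rham, because $\mu|_{G_F}$ is a quotient of $\rho\otimes\rho^c$, and it has the same value at all complex conjugations.
By \cite[Lemma~4.1.4]{CHT}, there is then an algebraic Hecke character of $F$ whose $p$-adic character $\xi$ satisfies $\xi\xi^c=\epsilon^{1-d}\mu^{-1}$ on $G_F$.
Twisting $\rho$ and $\Pi$ by it changes neither $P$, nor $W$, nor \ref{A:irr}.
After this twist $\mu|_{G_F}=\epsilon^{1-d}$, and $\Pi^c\cong\Pi^\vee$ by strong multiplicity one.

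The image of $\rho\oplus\epsilon$ is a compact $p$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Serre}.
Hence this image, and with it \ref{A:irr}, is unchanged by finite extensions of $F$ that are linearly disjoint from a certain finite extension.
By \cite[Lemma~4.1.2]{CHT}, there are solvable totally real Galois extensions of $F^+$ that are linearly disjoint from a given finite extension and have prescribed Galois completions at finitely many places.
We prescribe sufficiently large completions, of even degree, at the places that divide $p$, ramify in $F$, or lie below a ramified place of $\Pi$.
Replace $F$ by its compositum with such an extension, and $\Pi$ by its base change \cite[Chapter~3, Theorem~4.2]{AC}, which is cuspidal since $\rho$ stays irreducible.
After enlarging $E$, all the assumptions of \ref{sec:assumptions} hold.
We take $\Sigma$, $\eta$, and $[a,b]$ from \ref{sec:eigenform}.

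\emph{Reciprocity.}
Let $\psi$ be a cocycle representing a class in $H^1_e(F^+,W(1))$, scaled to take values in $W_{\calO}(1)$.
It is a coboundary on every decomposition group outside $\Sigma$, so it vanishes on the inertia groups there.
Fix $\sigma\in G_{F(\zeta_{p^\infty})}$.
We claim that
\begin{equation}\label{eqn:claim}
\tr(\psi(\sigma)\rho(\sigma))=0.
\end{equation}

For each $n$, the functions $\rho$, $\epsilon$, and $\psi$ modulo $p^n$ factor through a finite quotient of $G_F$.
By Chebotarev density, there are a split place $w_n$ of $F$, not above $\Sigma$, and a Frobenius element $\phi_n$ above $w_n$ with the same image as $\sigma$ in this quotient.
As $\epsilon(\sigma)=1$, the norm of $w_n$ is $1$ modulo $p^n$.
Let $\kappa_n$ be the cocycle that \ref{thm:class} attaches to $n$, $w_n$, and $\phi_n$.

The local invariants of $\kappa_n\cup\psi\in H^2(F,\calO_n(1))$ sum to zero.
They vanish at the infinite places, which are complex, and at the finite places other than $w_n$, $w_n^c$, and those above $\Sigma$, where both classes are unramified.
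Both classes are fixed by $c$, so the invariants at $w_n$ and $w_n^c$ are equal.
By \ref{thm:tame} and part~\ref{class:res} of \ref{thm:class}, we obtain
\begin{equation}\label{eqn:recip}
2\eta\,\tr(\psi(\sigma)\rho(\sigma))=(\text{unit})\cdot\sum_{y}\langle\kappa_n,\psi\rangle_y\qquad\text{in }\calO_n,
\end{equation}
where $y$ runs over the places of $F$ above $\Sigma$.

For each such $y$, the groups $H^1(F_y,W_m)$ are finite, with inverse limit $H^1(F_y,W_{\calO})$.
After passing to a subsequence of the $n$, we may assume that for all $y$ and $m$ the image of $\kappa_n$ in $H^1(F_y,W_m)$ is eventually constant.
The eventual values define classes $\kappa_{\infty,y}\in H^1(F_y,W_{\calO})$.
We have $\langle\kappa_{\infty,y},\psi\rangle_y=0$ in $\calO$, as can be checked after inverting $p$.
Indeed, if $y\nmid p$, then $\psi$ is zero in $H^1(F_y,W(1))$.
If $y|p$, then $\kappa_{\infty,y}$ lies in $H^1_g(F_y,W)$ by \ref{thm:limit} and part~\ref{class:st} of \ref{thm:class}, and this space annihilates $H^1_e(F_y,W(1))$.
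So, for any $m$, the right side of \eqref{eqn:recip} is zero modulo $p^m$ for large $n$ in the subsequence.
The left side is the reduction of an element of $\calO$ independent of $n$.
Since $2\eta\ne0$, this proves \eqref{eqn:claim}.

\emph{Conclusion.}
On $H=G_{F(\zeta_{p^\infty})}$ we have $W(1)=W$, and $\rho(H)$ spans $\M_d(E)$ by \ref{A:irr}.
By \eqref{eqn:claim} and \ref{thm:trace}, $\psi|_H$ is a coboundary.
So the class of $\psi|_{G_F}$ is inflated from $H^1(G_F/H,W(1)^H)=H^1(G_F/H,E(1))$.
This group is zero, because $G_F/H$ is abelian and acts on $E(1)$ by a nontrivial character.
Restriction from $F^+$ to $F$ is injective, so the class of $\psi$ is zero.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}

What remains is global duality and a dimension count.

\subsubsection{}\label{sec:bigS}
Suppose first that $S$ contains the finite places that ramify in $F$.
Then $F(S)$ is the maximal extension of $F^+$ unramified outside $S$ and infinity.
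Take the local conditions $H^1_g$ at $v|p$, and no condition at the other places of $S$.
By \ref{sec:BK}, the dual Selmer group $Z\subseteq H^1(F(S)/F^+,W(1))$ consists of the classes that lie in $H^1_e$ at $v|p$ and are trivial at the other places of $S$.
Poitou--Tate duality \cite[I, Theorem~4.10]{Milne} gives an exact sequence
\[ H^1(F(S)/F^+,W)\to\prod_{v|p}\frac{H^1(F_v^+,W)}{H^1_g(F_v^+,W)}\to Z^\vee\to H^2(F(S)/F^+,W)\to\prod_{v\in S}H^2(F_v^+,W). \]
At $v\notin S$, the unramified subspace of $H^1(F_v^+,W(1))$ has the same dimension as $H^0(F_v^+,W(1))$, which is zero by \ref{thm:pure}.
So $Z\subseteq H^1_e(F^+,W(1))$, and $Z=0$ by \ref{thm:dual}.
The last term of the sequence is zero by local duality and \ref{thm:pure}.
This proves part~\ref{A:H2}, and the surjectivity in part~\ref{A:H1}.

We now show that both sides in part~\ref{A:H1} have dimension $\frac{d(d+1)}{2}[F^+:\Q]$.
By \ref{sec:BK} and \ref{thm:pure}, the factor at $v|p$ on the right is dual to
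\[ H^1_e(F_v^+,W(1))\cong D_{\dR}(W(1))/\Fil^0\cong D_{\dR}(W)/\Fil^1. \]
For each embedding of $F_v^+$ in $\Qbar_p$, the jumps of the filtration on $D_{\dR}(W)$ are the $d^2$ differences $h_i-h_j$ of $d$ distinct integers, by \ref{thm:galrep}.
Exactly $\frac{d(d+1)}{2}$ of them are at most $0$, so this factor has dimension $\frac{d(d+1)}{2}[F_v^+:\Q_p]$.

On the left, $H^0(F^+,W)=0$, since $W^{G_F}$ consists of the scalars and $c$ acts on them by $-1$.
As $H^2$ also vanishes, the global Euler characteristic formula \cite[I, Theorem~5.1]{Milne} gives
\[ \dim_EH^1(F(S)/F^+,W)=\sum_{v|\infty}(d^2-\dim_EW^{c_v}), \]
where $c_v$ is a complex conjugation at $v$.
Write $c_v=\gamma c$ with $\gamma\in G_F$.
Then $c\gamma c=\gamma^{-1}$, and $\mu(\gamma)=1$ because $\mu$ is totally odd.
So \eqref{eqn:pol} gives $\rho(\gamma)^*=\rho(\gamma)$, which says that $Q=\rho(\gamma)P$ is symmetric.
Now $c_v$ acts by $X\mapsto-Q\transp XQ^{-1}$, and fixes $X$ exactly when $XQ$ is antisymmetric.
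Hence $\dim_EW^{c_v}=\frac{d(d-1)}{2}$, and the two dimensions agree.
This proves part~\ref{A:H1}.
The kernel of that map is $H^1_g(F(S)/F^+,W)$, so part~\ref{A:Sel} follows.

\subsubsection{}
For general $S$, let $S'$ be the union of $S$ and the finite places that ramify in $F$.
Since $S$ contains the places above $p$, the cohomology of $\Gal(F(S)/F)$ with coefficients in $W$ is the \'etale cohomology of the ring of $S$-integers of $F$ \cite[II, Proposition~2.9]{Milne}, and likewise for $S'$.
The localization sequence reads
\begin{multline*}
0\to H^1(F(S)/F,W)\to H^1(F(S')/F,W)\to\bigoplus_wH^0(F_w,W(-1))\\
\to H^2(F(S)/F,W)\to H^2(F(S')/F,W),
\end{multline*}
where $w$ runs over the places of $F$ above $S'\smallsetminus S$.
At such a place $W$ is unramified and self-dual, so $H^0(F_w,W(-1))$ has the same dimension as $H^0(F_w,W(1))$, which is zero by \ref{thm:pure}.
Take invariants under $\Gal(F/F^+)$.
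We find that inflation from $F(S)/F^+$ to $F(S')/F^+$ is bijective on $H^1$ and injective on $H^2$.
So Theorem~\ref{thm:A} for $S$ follows from \ref{sec:bigS} for $S'$.
\hfill\qed

\begin{rmk}\label{rmk:variant}
In \cite[Theorem~3.1.3]{Allen} the result is phrased in terms of an extension $r$ of $\rho$ to $\Gal(F(S)/F^+)$, with values in the group $\mathcal{G}_d$ of \cite{CHT}.
By \cite[Lemma~2.1.1]{CHT}, such an $r$ amounts to a pair $(\mu,P)$ satisfying \eqref{eqn:pol} and $\transp P=-\mu(c)P$, and then $\ad(r)=W$.
So Theorem~\ref{thm:A} applies as soon as $\mu$ is totally odd, and this is automatic under \ref{A:aut} and \ref{A:irr}.
Indeed, on $G_{L^+}$ the character $\mu$ differs from the multiplier given by a polarization of $\Pi$ by a character $\omega$ with $\rho|_{G_L}\otimes\omega\cong\rho|_{G_L}$.
Thus $\Pi$ is automorphically induced from the cyclic extension of $L$ cut out by $\omega$.
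Infinity types of regular algebraic cuspidal representations descend to the maximal CM subfield \cite[\S2.4]{Patrikis}, so the regularity of $\Pi$ forces this extension to be CM.
Hence $\omega$, and with it $\mu$, has the same value at all complex conjugations.
We can then twist $\Pi$ to be conjugate self-dual as in the proof of \ref{thm:dual}, and \cite[Theorem~1.2]{BC} says that $P$ is symmetric.
So $\mu(c)=-1$.
\end{rmk}

\end{document}
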